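\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Scale-Free Expanders in {\em Ad hoc} Networks of Constant Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Growing networks obtain both heavy-tailed degrees and good global connectivity from preferential attachment. In an {\em ad hoc} network of constant size every node is eventually deleted. Compensatory rewiring then restores the power law at the level of rate equations, but the mean degree diverges as the exponent approaches $2$, and connectivity has only been observed in simulations. We study a variant in which only the owner of a lost link compensates, by a copying rule. We first prove that the degrees follow an explicit law with any prescribed exponent $\gamma>2$, while the mean degree stays equal to $4$. We then prove that, from any initial graph on $N$ nodes and after $O(\log N)$ mean lifetimes, the whole network is with high probability an expander at every instant of a polynomially long period. For $2<\gamma<3$ its diameter is $\Theta(\log\log N)$ and its percolation threshold is zero. Two links per node suffice for all of this, and one does not.
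\end{abstract}

\maketitle

\section{Introduction}

Networks grown by preferential attachment are valued for more than their degree distributions. They are {\em expanders}: every set containing at most half of the $N$ nodes is joined to the rest by a number of links at least proportional to its size (see \cite{MPS}, and \cite{HHR,MRSS,SY} for related and later results). When the power-law exponent $\gamma$ lies between $2$ and $3$, their diameter is only of order $\log\log N$ \cite{DHH,CGH}. These results concern networks from which nothing is ever removed.

A peer-to-peer (P2P) network changes size slowly while its whole membership is replaced again and again. Random deletion steepens the power law \cite{SR,CFV}, and at constant size turns it into a stretched exponential \cite{MGN,BMRS}. Sarshar and Roychowdhury \cite{SR} proposed a remedy: a newcomer makes $m$ links, and a node that loses a link makes on average $n$ preferential ones. At constant size their rate equations give $\gamma=1+1/n$ and mean degree $m(\gamma-1)/(\gamma-2)$, and their simulations indicate that almost all nodes lie in one component. Later routes to a power law at constant size include tuned attachment kernels \cite{GN} and local attachment \cite{BS}. The closest to ours is that of Lynn, Holmes and Palmer \cite{LHP}, who conserve the number of links and tune the exponent by mixing preferential and uniform reattachment. These works rest on master equations and simulations. They do not prove that the network stays in one piece.

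Such proofs exist for protocols that do not produce heavy tails \cite{PRU,BCPTZ,ACNSZ}. The closest is that of Becchetti {\em et al.} \cite{BCPTZ}. There each node owns a sufficiently large constant number of links and redraws a broken one uniformly, and the network is shown to be a vertex expander at any given time. To our knowledge, no protocol has been proved to maintain both a power law and expansion at constant size under random deletions.

We give such a protocol. It combines the ownership rule of \cite{BCPTZ} with the copying rule of \cite{Kumar,KR}. In Section~\ref{II} we determine its degree distribution, with a polynomial error bound (Theorem~\ref{T1}). The exponent can be set anywhere in $(2,\infty)$ at a fixed mean degree $2m$. In Section~\ref{III} we prove the main result: {\em for every $m\ge2$ and every exponent, the entire network is an expander at all times of a polynomially long period, whatever the initial graph} (Theorem~\ref{T2}). This includes uniform repair, for which it gives edge expansion with the smallest possible number of links per node. For $\gamma<3$ we also obtain diameter $\Theta(\log\log N)$ and a zero percolation threshold (Theorem~\ref{T3}). Section~\ref{IV} discusses the design consequences and the limits of these results.

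\section{Constant-size networks with compensation by owners}\label{II}

\subsection{Deletion-copying protocol}

Fix $m\ge2$ and $\rho\in[0,1)$. There are $N$ positions, each occupied by a node. Each node $u$ owns $m$ links $(u,1),\dots,(u,m)$, and each link points to a target node. Loops and parallel links are allowed. Directions are ignored for cuts and distances. The initial graph is arbitrary. Nodes leave independently at rate $1$, and when $x$ leaves the following happens instantly.
\begin{enumerate}
\item All links owned by $x$ or pointing to $x$ break. A newcomer takes over the position of $x$ and its $m$ broken links.
\item The broken links are redrawn by their owners one at a time, in order of position and link number.
\item To draw a link, the owner contacts a uniformly random node. With probability $1-\rho$ it links to that node. Otherwise it copies the target of a uniformly chosen link of that node, and starts the draw again if that link is broken.
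\end{enumerate}
The mean degree is always $2m$. A departure breaks on average at most $2m$ links, and a draw takes on average at most $1/(1-\rho)$ contacts.

Call nodes and intact links {\em elements}. Give each node weight $1-\rho$ and each intact link weight $b=\rho/m$. A draw selects an element with probability proportional to its weight, and the total weight lies in $[(1-\rho)N,N]$. So a node $v$ of in-degree $d_v$ becomes the target with probability proportional to $w_v=1-\rho+bd_v$. Its total degree is $D_v=d_v+m$.

Below, $c$ and $C$ are positive constants that may change from line to line and depend neither on $N$ nor on the initial graph. We take $N$ large, and ``w.h.p.'' means with probability tending to $1$. We use Chernoff's bounds and two further standard facts \cite{BLM}. Suppose that a function of independent variables changes by at most $a_i$ when the $i$th variable is changed. Then its variance is at most $\sum a_i^2$ (Efron--Stein), and it deviates from its mean by $s$ with probability at most $2\exp(-2s^2/\sum a_i^2)$ (McDiarmid).

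\subsection{Hubs do not take over the network}\label{hubs}

A departing hub releases many links at once, and copying could collect them in another hub. We first rule out such condensation. Let $\LL$ be the generator of the network. Let $r_x\le\min(D_x,mN)$ be the number of links broken when $x$ leaves, $e_{xv}$ the number of links from $x$ to $v$, and $J_1$ the number of loops. Then $\sum_xr_x=2mN-J_1$.

The repair after $x$ leaves is a P\'olya urn with $r_x$ draws. Its initial weights are $w'_x=1-\rho$ and $w'_v=w_v-be_{xv}$ for $v\ne x$, with total $Z_x=N-br_x$. The number $\xi_v$ of draws landing on $v$ satisfies
\begin{equation}\label{urn}
\E\xi_v=\frac{r_xw'_v}{Z_x},\qquad
\E\,\xi_v(\xi_v-1)=r_x(r_x-1)\frac{w'_v(w'_v+b)}{Z_x(Z_x+b)} .
\end{equation}
In particular ${\rm Var}\,\xi_v\le\E\xi_v/(1-\rho)$. Put $z_x=br_x/N\le\rho$. For $v\neq x$, the new degree $D_v^+=D_v-e_{xv}+\xi_v$ has
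\[
\E D_v^+=\frac{D_v}{1-z_x}-e_{xv}+O(r_x/N),\qquad {\rm Var}\,D_v^+=O(r_xD_v/N).
\]
For $1<q<2$, $y\geq0$ and $y_0>0$ we have $y^q\le y_0^q+qy_0^{q-1}(y-y_0)+y_0^{q-2}(y-y_0)^2$. Taking $y_0=D_v/(1-z_x)$ gives
\[
\E(D_v^+)^q\le D_v^q(1-z_x)^{-q}-qe_{xv}D_v^{q-1}+C(e_{xv}+r_xD_v/N).
\]
The degree of the newcomer has a bounded second moment, and $D_v-2m\le\sum_{x\ne v}e_{xv}\le D_v$. Summing over $x$ and $v$, we find for $\Phi=\sum_vD_v^q$ that
\[
\LL\Phi\le\sum_x(\Phi-D_x^q)\big[(1-z_x)^{-q}-1\big]-(1+q)\Phi+CN .
\]
By Minkowski's inequality $\Phi^{1/q}\le mN+mN^{1/q}$. So $\rho\Phi^{1/q}\le mN$ for large $N$, and hence $D_x^q\ge z_x^q\Phi$. Also
\[
(1-z^q)\big[(1-z)^{-q}-1\big]\le q(1-z)\cdot qz(1-z)^{-q}\le q^2(1-\rho)^{1-q}z\qquad(0\le z\le\rho).
\]
Since $\sum_xz_x\le2\rho$, it follows that
\begin{equation}\label{drift}
\LL\Phi\le-\big[1+q-2\rho q^2(1-\rho)^{1-q}\big]\Phi+CN .
\end{equation}
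The bracket equals $2-2\rho>0$ at $q=1$. We fix $q=1+\kappa$, with $0<\kappa<1$, so that it is positive.

Let $\Psi=\sum_vD_v^2\le(2mN)^{1-\kappa}\Phi$, and let $J_2$ count the pairs of links that have the same owner and the same target. Every link breaks at a rate between $1$ and $2$. A redrawn link lands on a given $v$ with probability at most $CD_v/N$. Two links redrawn in the same repair get the same target with probability at most $C\Psi/N^2$. Hence $\LL J_1\le-J_1+C$ and $\LL J_2\le-J_2+C\Psi/N$. Integrating these inequalities and Eqn.~(\ref{drift}), we get at all times $t\ge C\log N$
\begin{equation}\label{apriori}
\E\Phi\le CN,\qquad\E\Psi\le CN^{2-\kappa},\qquad\E J_1\le C,\qquad\E J_2\le CN^{1-\kappa}.
\end{equation}
In the derivations that follow, we observe the network at time $0$ and let it start before time $-C_0\log N$. Here $C_0\ge6$ is so large that Eqn.~(\ref{apriori}) holds from time $-\log N$ on.

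\subsection{Degree distribution}

We compare the in-degrees with the Markov chain on $\{0,1,\dots\}$ whose generator is
\[
{\cal A}h(j)=2\big[m(1-\rho)+\rho j\big]\big[h(j+1)-h(j)\big]+j\big[h(j-1)-h(j)\big]+h(0)-h(j).
\]
Let $X(t)$ be this chain without the final resetting term, started at $0$. The stationary law of ${\cal A}$ is $p_j=\int_0^\infty e^{-t}\,\PP(X(t)=j)\,dt$, and its mean is $m$.

Let $|h|\le1$ and $\langle h\rangle=N^{-1}\sum_vh(d_v)$. When $x\ne v$ leaves, we approximate the expected change of $h(d_v)$ by
\begin{equation}\label{approx}
e_{xv}\big[h(d_v-1)-h(d_v)\big]+\frac{r_xw_v}{N}\big[h(d_v+1)-h(d_v)\big].
\end{equation}
Both quantities are $O(e_{xv}+r_xD_v/N)$. So the nodes with $D_v>\Lambda:=N^{\kappa/3}$ contribute a total error $O(\Lambda^{-\kappa}\Phi)$. For $D_v\le\Lambda$, Eqn.~(\ref{urn}) in the three cases $e_{xv}=0$, $e_{xv}=1$ and $e_{xv}\ge2$ bounds the error by
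\[
C\big(r_x^2\Lambda^2/N^2+e_{xv}r_x\Lambda/N+{\bf 1}_{e_{xv}\ge2}\big).
\]
Summing Eqn.~(\ref{approx}) over $x\neq v$ and over $v$ gives the first two terms of $N\langle{\cal A}h\rangle$, up to $O(J_1+\Psi/N)$. The replacement of $x$ gives the resetting term, up to $O(r_x/N)$. Altogether,
\[
|\LL\langle h\rangle-\langle{\cal A}h\rangle|\le\frac CN\Big(\Lambda^{-\kappa}\Phi+J_1+J_2+\Lambda+\frac{\Lambda^2\Psi}N\Big),
\]
which has expectation $O(N^{-c})$ by Eqn.~(\ref{apriori}).

Now apply Dynkin's formula on $[-\log N,0]$ to $\langle h_s\rangle$, where $h_s=e^{-s{\cal A}}h$. The drift has total expected size $O(N^{-c}\log N)$. The departure of $x$ causes a jump $O(D_x/N)$, so the martingale term has variance $O(N^{-\kappa}\log N)$. Because of the resetting, $h_{-\log N}$ equals $\sum_jp_jh(j)+O(1/N)$ uniformly. Hence $\E|\langle h\rangle-\sum_jp_jh(j)|\le CN^{-c}$ at time $0$. We apply this to the indicator of each $j\le N^{c/2}$. Larger $j$ carry mass at most $mN^{-c/2}$ under either law, since both have mean $m$. This bounds the total variation distance by a negative power of $N$.

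It remains to evaluate $p_j$ for $\rho>1/2$. Write
\[
\gamma=\frac{2\rho}{2\rho-1},\qquad a=\frac{m(1-\rho)}{\rho}=\frac{m(\gamma-2)}\gamma,\qquad\mu=\gamma\big(e^{t/(\gamma-1)}-1\big).
\]
The forward equation is solved by $\E z^{X(t)}=[1+\mu(1-z)]^{-a}$, as in \cite{Kendall}. Changing variables from $t$ to $\mu$ gives
\begin{equation}\label{pj}
p_j=\frac{\gamma-1}{\gamma}\,\frac{\Gamma(j+a)}{\Gamma(a)\,j!}\int_0^\infty\frac{\mu^j\,d\mu}{(1+\mu)^{j+a}(1+\mu/\gamma)^{\gamma}}
\ \sim\ (\gamma-1)\gamma^{\gamma-1}\frac{\Gamma(a+\gamma-1)}{\Gamma(a)}\,j^{-\gamma}.
\end{equation}
The asymptotic form follows from the substitution $\mu=jy$ and dominated convergence. We have proved the following.

\begin{theorem}\label{T1}
For every initial graph and every $t\ge C\log N$, the fractions $P_t(j)$ of nodes of in-degree $j$ satisfy $\E\sum_j|P_t(j)-p_j|\le CN^{-c}$. For any $\gamma>2$, the choice $\rho=\gamma/(2\gamma-2)$ gives the power law of Eqn.~(\ref{pj}), at mean degree $2m$.
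\end{theorem}

\section{Global properties of the emergent network}\label{III}

\subsection{Independent choices behind the links}\label{gen}

The links are dependent in two ways. They copy one another, and the target of a link determines when it is next redrawn. A suitable conditioning lets us deal with both.

Call a node {\em final} if it is present at time $0$. A link drawn to a final node is a {\em thread}, and it lasts until its owner leaves. The threads owned by final nodes are exactly the $mN$ links at time $0$. We call the other threads {\em transient}. The element selected in the draw of a thread is its {\em parent}.

Let the {\em history} $\HH$ record all departure times up to time $0$ and the target of every draw, except that for a thread it records only that the target is final. Call $\HH$ {\em regular} if the following hold, where $T_N=\frac12\log N$.
\begin{enumerate}
\item No initial node is final.
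\item For every $t\in[0,T_N]$, at least $Ne^{-t}/6$ final nodes were born before time $-t$.
\item For each of the finitely many constants $T$ used below, the numbers of departures and of births of final nodes in $(-T,0]$ are within $10\%$ of their means, $NT$ and $N(1-e^{-T})$.
\end{enumerate}
Since $C_0\ge6$, Chernoff's bounds show that $\HH$ is regular with probability $1-O(N^{-5})$.

{\em Given a regular $\HH$, the threads choose their parents independently. Each chooses, in proportion to weight, among the final nodes and threads present when it is drawn.} To see this, fix the departure times and make each draw in two stages. First decide whether its target is final, and if it is not, which node it is. Then, if the target is final, choose the element using fresh randomness. The probabilities in the first stage and the list of eligible elements in the second depend only on the history recorded so far. Final nodes do not leave, so the second stage has no effect on which links break later. It therefore never influences $\HH$, which proves the claim.

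The target of a thread is found by following parents until a node is reached. For a thread drawn at time $-\tau\ge-T_N$, the total eligible weight $Z$ satisfies
\begin{equation}\label{Z}
(1-\rho)Ne^{-\tau}/6\le Z\le N .
\end{equation}
Each node owns at most $m$ threads in its lifetime. So at most $m(1+2T)N$ threads exist at some time in $[-T,0]$.

\subsection{The ages of the links}

Let $\tau_{u,i}$ be the time since the link $(u,i)$ was last drawn, truncated at $T_N$. These ages are determined by $\HH$. An old link was drawn from few eligible elements, so we need to show that few nodes have two old links. Set
\[
\beta=2-\frac\kappa4,\qquad\beta'=2+\frac\kappa2,\qquad\frac1\alpha=\frac1\beta+\frac1{\beta'},\qquad F=\sum_ue^{\alpha(\tau_{u,1}+\tau_{u,2})} .
\]
Then $1<\alpha<2$. For integers $0\le t\le T_N$, let $L_t$ count the links of age at least $t$, and let $M_t$ count the nodes whose first two links both have age at least $t$. Young's inequality gives $e^{\alpha(s+s')}\le e^{\beta\max(s,s')}+e^{\beta'\min(s,s')}$, so
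\begin{equation}\label{Fsum}
F\le C\sum_{t}\big(e^{\beta t}L_t+e^{\beta't}M_t\big).
\end{equation}

Given the graph at time $-t$, its nodes survive to time $0$ independently with probability $e^{-t}$. A link survives exactly when its ends do. The conditional means of $L_t$ and $M_t$ are therefore at most
\[
mNe^{-2t}+J_1e^{-t}\qquad\mbox{and}\qquad Ne^{-3t}+J_2e^{-2t}+J_1e^{-t},
\]
and by Efron--Stein their conditional variances are at most $\Psi$. Here $J_1$, $J_2$ and $\Psi$ refer to time $-t$. Let $L_t^+=(L_t-mNe^{-2t})_+$ and $M_t^+=(M_t-Ne^{-3t})_+$. Using Eqn.~(\ref{apriori}) and $e^{2t}\le N$, we get
\[
\E L_t^+\le C\min\big(N^{1-\kappa/2},Ne^{-2t}\big),\qquad
\E M_t^+\le C\min\big(N^{1-\kappa/2},Ne^{-(2+\kappa)t}\big).
\]
Since $\beta<2$ and $\beta'<2+\kappa$, interpolating between the two bounds in each minimum shows that $L_t^+$ and $M_t^+$ contribute $O(N^{1-c})$ in expectation to Eqn.~(\ref{Fsum}). The remaining terms contribute $O(N)$. By Markov's inequality there is a constant $K_0$ such that
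\begin{equation}\label{F}
\PP(F>K_0N)\le CN^{-c}.
\end{equation}

\subsection{Expansion}

For a set $S$ of positions, let $\partial S$ be the set of links with exactly one end in $S$. We fix a constant $K$ and bound the probability that $F\le KN$ and some set has a small boundary.

\subsubsection{Small sets}

Let $|S|=k\le\eta N$, where $\eta<1/e$ will be a small constant, and put $\ell=\log(N/k)$. We first show that a set with a small boundary was never very attractive. Let $Y_S(s)$ count the links that point at time $s$ to final nodes in $S$. Let $B_S$ be the event that $Y_S(-t)\ge48mk\ell e^t$ for some $t\in[0,T_N]$.

Condition on the departure times in $S$. The first time $-t$ at which this inequality holds is then a stopping time. At that time at least $24k\ell e^t$ nodes outside $S$ point to final nodes in $S$. Each of them survives to time $0$ independently with probability $e^{-t}$, and each survivor contributes to $\partial S$. By Chernoff's bound,
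\begin{equation}\label{BS}
\PP(B_S,\ |\partial S|\le k)\le e^{-3k\ell}.
\end{equation}
There are at most $e^{2k\ell}$ sets of size $k$, so these events have total probability at most $e^{-k\ell}$.

Next condition on a regular $\HH$ with $F\le KN$, and reveal the parents in the order of drawing. Consider a link of age $\tau<T_N$. Suppose that just before its draw fewer than $48mk\ell e^\tau$ links point to final nodes in $S$. By Eqn.~(\ref{Z}), it then lands in $S$ with conditional probability at most $\delta e^{2\tau}$, where
\[
\delta=\frac{300\,k\ell}{(1-\rho)N}.
\]
The supposition is decided before the draw. It holds unless $B_S$ occurs, because the count only increases during a repair. For $\tau=T_N$ the bound is trivial, since $\delta e^{2T_N}\ge1$. So the probability that $B_S$ fails and a prescribed family of links all land in $S$ is at most the product, over the family, of
\[
\min(1,\delta e^{2\tau})\le(\delta e^{2\tau})^{\alpha/2}.
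\]
Note that the right side is at least $e^{-\ell}$.

If $|\partial S|\le\varepsilon k$, then all but at most $\varepsilon k$ of the $2k$ links $(u,1),(u,2)$ with $u\in S$ land in $S$. There are at most $4^k$ choices for the exceptions, and restoring their factors to the product costs at most $e^{\varepsilon k\ell}$. Therefore
\begin{eqnarray*}
\sum_{|S|=k}\PP\big(B_S^c,\ |\partial S|\le\varepsilon k\mid\HH\big)
&\le&4^ke^{\varepsilon k\ell}\sum_{|S|=k}\prod_{u\in S}\delta^\alpha e^{\alpha(\tau_{u,1}+\tau_{u,2})}\\
&\le&4^ke^{\varepsilon k\ell}\,\frac{(\delta^\alpha F)^k}{k!}
\ \le\ \big[CK\ell^\alpha e^{-(\alpha-1-\varepsilon)\ell}\big]^k .
\end{eqnarray*}
Take $\varepsilon\le(\alpha-1)/4$, and choose $\eta$ so small that the last expression is at most $(k/N)^{(\alpha-1)k/2}$. For any fixed $k_0\ge1$, this bound and the bound $e^{-k\ell}$ sum over $k_0\le k\le\eta N$ to $O(N^{-(\alpha-1)k_0/4})$.

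\subsubsection{Large sets}

For $\eta N\le|S|\le N/2$, we use the first link of each node to leave few candidates for $S$, and the second link to eliminate them. Counting cuts in this way before adding random edges is familiar from the smoothed analysis of connected graphs \cite{KRS}.

Condition on a regular $\HH$ with $F\le KN$ and on the parents of all transient threads. From any final node or thread, follow parents for as long as the current element is transient. The element reached is its {\em anchor}. The anchor is a final node or a link owned by one, and we call that node the element's {\em home}. Let $\varphi(u)$ be the home of the parent of $(u,1)$. The values $\varphi(u)$ are independent.

The number $\nu$ of components of the map $\varphi$ equals its number of cycles. Fix constants $j_0$ and $T$. At most $N/j_0$ cycles are longer than $j_0$. At most $KNe^{-T}$ cycles contain a node with $\tau_{u,1}>T$. To count the other cycles, let $H_v$ be the total weight of the elements with home $v$ that exist at some time in $[-T,0]$. Then $\sum_vH_v\le(1+2T)N$, and Eqn.~(\ref{Z}) gives
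\[
\PP(\varphi(u)=v)\le Ce^TH_v/N\qquad\mbox{whenever }\tau_{u,1}\le T .
\]
Follow $\varphi$ from $v$ and apply this bound to the closing step. It shows that $v$ lies on one of the remaining cycles with probability at most $Cj_0e^TH_v/N$. So their expected number is $O(1)$. Changing one value of $\varphi$ changes $\nu$ by at most $1$. By McDiarmid's inequality,
\begin{equation}\label{nu}
\nu\le(2/j_0+Ke^{-T})N
\end{equation}
except with probability $e^{-cN}$.

Now reveal the parents of all links $(u,1)$. Colour each final node according to whether it is in $S$, and give each thread the colour of its target. A thread has the colour of its parent. A link at time $0$ differs in colour from its owner exactly when it is in $\partial S$. So the set $A=\partial S$ determines whether $u$ and $\varphi(u)$ have the same colour: they do exactly when $A$ contains both or neither of $(u,1)$ and the anchor of its parent. Each $A$ thus leaves at most $2^\nu$ candidates for $S$.

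A candidate pair $(A,S)$ prescribes the colour of every link $(u,2)$, and the parents of these links are still independent and unrevealed. Between $\eta N/8$ and $\eta N/2$ final nodes were born after time $-\eta/4$. When the second link of such a node is drawn, at least $\eta N/2$ nodes of each colour are eligible. So its parent has the wrong colour with probability at least $(1-\rho)\eta/2$. The candidate is therefore realized with probability at most $e^{-c_1N}$, where $c_1=(1-\rho)\eta^2/16$.

Choose $j_0$ and $T$ so that Eqn.~(\ref{nu}) gives $2^\nu\le e^{c_1N/3}$. Then decrease $\varepsilon$ until at most $e^{c_1N/3}$ sets $A$ of links have $|A|\le\varepsilon N$. A union bound shows that every large set has $|\partial S|>\varepsilon N$, except with probability $e^{-cN}$.

Combining the two cases, for every $K$ there is an $\varepsilon>0$ such that, for every fixed $k_0\geq 1$,
\begin{equation}\label{snap}
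\PP\big(F\le KN,\mbox{ and }|\partial S|\le\varepsilon|S|\mbox{ for some }k_0\le|S|\le N/2\big)=O\big(N^{-5}+N^{-(\alpha-1)k_0/4}\big).
\end{equation}
By Eqn.~(\ref{F}) and the case $k_0=1$, the network at any given time is connected with probability $1-O(N^{-c})$.

\subsubsection{Expansion at every instant}

Consider the time interval $[0,1]$. Ages grow at most at unit speed, so $F\le K_0N$ at time $0$ implies $F\le KN$ throughout, with $K=e^{2\alpha}K_0$. Take a grid of spacing $N^{-3}$. With probability $1-O(1/N)$ no cell contains two departures, and then every graph visited is seen at a grid point. Choose $k_0\geq20/(\alpha-1)$ and apply Eqn.~(\ref{snap}) at each grid point. With probability $1-O(N^{-c})$, all sets with $k_0\le|S|\le N/2$ expand throughout $[0,1]$.

A nonempty set with $|S|<k_0$ has $|\partial S|\ge|S|/k_0$ unless $\partial S$ is empty. Suppose that such a set with empty boundary appears. Its total weight is $|S|$, and no departure outside $S$ breaks any of its links. By Eqn.~(\ref{urn}), it loses a node or receives a link at total rate at most $k_0+2mk_0/(1-\rho)$. So with probability at least $c$ it is still isolated at time $1$. By the strong Markov property, the probability that such a set appears in $[0,1]$ is at most $C$ times the probability of being disconnected at time $1$, which is $O(N^{-c})$. A union bound over $N^{c/2}$ unit intervals, after renaming the constants, gives our main result.

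\begin{theorem}\label{T2}
Let $m\ge2$ and $0\le\rho<1$. There are $\varepsilon,c,C>0$ such that the following holds for every initial graph and every $t\ge C\log N$, with probability at least $1-CN^{-c}$. At every time in $[t,t+N^c]$, every set $S$ of at most $N/2$ nodes satisfies $|\partial S|\ge\varepsilon|S|$.
\end{theorem}

The degrees in $S$ sum to at most $2m|S|+|\partial S|$, so the conductance is at least $\varepsilon/(2m+\varepsilon)$. The lazy random walk on each of these graphs therefore mixes in $O(\log N)$ steps \cite{SJ}. Balls also grow exponentially. If the ball $B_r$ of radius $r$ contains $E_r$ links and at most $N/2$ nodes, then
\begin{equation}\label{ball}
E_{r+1}\ge E_r+\varepsilon|B_r|\ge(1+\varepsilon/m)E_r,\qquad |B_r|\ge E_r/m .
\end{equation}
In particular the diameter is $O(\log N)$ at all these times.

The condition $m\ge2$ is necessary. For $m=1$ a connected network is a tree plus one link. If $\Delta$ is its maximum degree, the largest branch at a centroid of the tree has between $(N-1)/\Delta$ and $N/2$ nodes, and at most two boundary links. Section~\ref{hubs} also applies to $m=1$ and gives $\Delta=o(N)$ w.h.p., so there is no expansion.

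\subsection{Percolation and diameter for exponents below 3}

Let $2<\gamma<3$. We use recently born nodes as connectors between hubs, as is done for growing networks in \cite{DHH}.

\subsubsection{The core}

Call a final node {\em young} if it was born after time $-1$, and {\em old} otherwise. Call a link {\em persistent} if it exists throughout $[-1,0]$. Let $V_k$ be the set of old nodes with at least $k$ persistent in-links. For a small enough $\sigma\in(0,1/8]$, w.h.p.
\begin{equation}\label{Vk}
|V_k|\ge cNk^{1-\gamma}\qquad\mbox{for all }1\le k\le N^\sigma .
\end{equation}
Indeed, by Theorem~\ref{T1}, w.h.p.\ at least $cNk^{1-\gamma}$ nodes have in-degree at least $4mk$ at time $-1$, for all these $k$. At least $3k$ other nodes point to each of them, so each belongs to $V_k$ with probability at least $1/(2e)$. The survival of one node changes $|V_k|$ by at most $m+1$, and McDiarmid's inequality gives Eqn.~(\ref{Vk}).

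Condition on a regular $\HH$ and on the parents of all threads not owned by young nodes. This determines the sets $V_k$, and we assume Eqn.~(\ref{Vk}). There are at least $N/2$ young nodes. Their links choose parents independently, and each copies a persistent link to a given $v\in V_k$ with probability at least $bk/N$. Discarding the excess probability, we may say that each young node independently, with probability $(bk|V_k|/N)^2$, joins a uniformly random pair in $V_k$ by its first two links. W.h.p.\ this gives at least
\begin{equation}\label{pairs}
c\,k^{3-\gamma}|V_k|
\end{equation}
independent uniform pairs, each joined by a path of length two.

We use two classical facts about a graph on $n$ vertices with independent uniform edges \cite{Bol}. With at least $n$ edges it has w.h.p.\ a component of order $n$. With at least $n^{1+\zeta}$ edges, for fixed $\zeta>0$, it has w.h.p.\ bounded diameter.

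Retaining each link with probability $\pi>0$ multiplies the bound (\ref{pairs}) by $\pi^2$. For a large enough constant $k$, the first fact then gives a component of order $N$. For $k_*=\lfloor N^\sigma\rfloor$, the second fact shows that any two nodes of $V_{k_*}$ are at bounded distance in the full network.

Fix $1<\theta<1/(\gamma-2)$. Let $k_1=\lceil(\log N)^C\rceil$ and $k_{i+1}=\min(\lfloor k_i^\theta\rfloor,k_*)$. For $v\in V_{k_i}$, consider the young nodes whose first two links copy persistent links into $v$ and into $V_{k_{i+1}}$, respectively. Their number is a sum of independent indicators with mean at least $ck_ik_{i+1}^{2-\gamma}$, which exceeds $\log^2N$ if $C$ is large. So w.h.p.\ such a node exists for every $i$ and $v$. The sequence $k_i$ reaches $k_*$ in $O(\log\log N)$ steps. Hence any two nodes of the core $U=V_{k_1}$ are at distance $O(\log\log N)$.

\subsubsection{Every node is close to the core}

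Keep the same conditioning. Put $\lambda=(1-\rho)|U|/N\ge(\log N)^{-C}$ and $Q=\lceil\lambda^{-1}\log^2N\rceil$. To {\em open} a young node is to reveal the parents of all its links. Run a breadth-first search from a given node, processing each node $v$ as follows.
\begin{enumerate}
\item Open $v$ if it is young. Trace its links through their parents to their targets, and open every young node whose link is met on the way.
\item Find all threads descending from $v$. To do so, take $y=v$ and then each descendant $y$ found. Test the links of unopened young nodes one at a time for having parent $y$, and open the owner immediately after a positive test.
\end{enumerate}
This finds all neighbours of $v$, and every node opened is within distance $2$ of $v$. Stop when the next node to be processed is in $U$, or when an opened node has a link whose parent is in $U$.

Before the stop, no node of $U$ is tested as a parent. Since $m\ge2$, each opening reveals at least one parent about which only negative tests are known. That parent is in $U$ with conditional probability at least $\lambda$. So $Q$ openings occur without a stop with probability at most $e^{-\log^2N}$.

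Every young node that is processed has been opened. While fewer than $Q$ openings have occurred, at least $N/3$ young nodes are unopened. Processing an old node $v$ then causes an opening with conditional probability at least $1-e^{-(1-\rho)/3}$, through the tests with $y=v$. So, except with probability $o(1/N)$, the search stops before it has processed $CQ$ nodes.

W.h.p.\ this holds for all starting nodes, and the graph is an expander. By Eqn.~(\ref{ball}), the first $CQ$ nodes of each search then lie within distance $O(\log Q)=O(\log\log N)$ of its start. So every node is within distance $O(\log\log N)$ of $U$.

\subsubsection{The diameter cannot be smaller}

As in \cite{CGH}, we look for a minimally connected neighbourhood. Let $r=\lfloor\log\log N/(4\log m)\rfloor$. A complete $m$-ary tree of depth $r$ has $R=O((\log N)^{1/4})$ nodes. Split $(-1,0]$ into equal intervals $I_0,\dots,I_r$, with $I_0$ the latest. W.h.p.\ each contains the births of at least $cN/r$ final nodes. Condition on a regular $\HH$ with this property.

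Call $u$ a {\em root} if following links from $u$ for $r$ steps gives a complete $m$-ary tree with three properties. Its nodes at depth $j$ were born in $I_j$. The parent of each tree link is a node. No other thread has a node or link of the tree as its parent. The tree then has no other in-links, so its leaves are at distance $r$ from $u$.

At most $3mN$ threads are drawn after time $-1$. By Eqn.~(\ref{Z}), a node born in $I_0$ is a root with probability at least $(c/r)^R(1-CR/N)^{3mN}=N^{-o(1)}$. So the expected number of roots is $N^{1-o(1)}$. Distinct roots have disjoint trees, so changing one parent changes their number by at most $2$. By McDiarmid's inequality a root exists w.h.p. This completes the proof of our last result.

\begin{theorem}\label{T3}
Let $m\ge2$, $2<\gamma<3$ and $\rho=\gamma/(2\gamma-2)$. For every initial graph and any given time $t\ge C\log N$, the diameter is w.h.p.\ between $c\log\log N$ and $C\log\log N$. Moreover, for every $\pi>0$, retaining each link independently with probability $\pi$ leaves w.h.p.\ a component with at least $c(\pi)N$ nodes, where $c(\pi)>0$.
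\end{theorem}

\section{Concluding remarks}\label{IV}

The protocol differs from that of \cite{SR} in how the exponent is controlled. There one varies the number of compensatory links, which also raises the mean degree. Here ownership fixes the number of links and gives every node $m$ of them, while the copying probability sets the exponent. For example, the exponent $7/3$, which \cite{SR} compares with measurements of Gnutella, is obtained with $m=2$ and $\rho=7/8$. Our theorems concern this variant and make no claim about the original rule.

The analysis has some limits. It assumes instantaneous repairs and, as in \cite{BCPTZ}, access to uniformly random nodes. The constants depend on $\rho$ and have not been optimized. Theorem~\ref{T2} concerns edge expansion, and does not give protection against the simultaneous removal of the hubs. Theorem~\ref{T3} concerns a given time, and leaves the leading constant of the diameter open.

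In summary, a network of constant size whose members are continually replaced can be scale-free with any exponent above $2$ and remain an expander, using only two links per node. For exponents below $3$ it also has the doubly logarithmic diameter and the tolerance of random link failures that make such networks attractive for P2P systems.

\end{document}
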